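\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\csr}{\mathrm{csr}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The Relative Density Theorem via mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nica's Relative Density Theorem, by which a dense and completely relatively spectral morphism of Banach algebras is an isomorphism in K-theory. One step of Gaussian elimination shows that the general linear groups of the mapping cone are connected, and the theorem follows. No spectral information on matrices is used, so the word ``completely'' can be deleted from the statement.
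\end{abstract}

\maketitle

\section{Introduction}
A morphism of unital Banach algebras which has dense image and preserves all spectra is an isomorphism in K-theory. This is the Density Theorem of Karoubi \cite{Kar78} and Swan \cite{Swa77}; see also Bost \cite[Appendix]{Bos90}. The Relative Density Theorem of Nica \cite[Thm.1.2]{Nic08} asks for equality of spectra on dense subalgebras only.

\begin{thm}[Nica]\label{nica}
Every dense, completely relatively spectral morphism of unital Banach algebras induces isomorphisms on $K_0$ and $K_1$.
\end{thm}

\noindent Algebras are complex and morphisms are continuous. One calls $\phi:A\to B$ \emph{dense} if $\phi(A)$ is dense in $B$, and \emph{relatively spectral} if some dense subalgebra $X\subseteq A$ satisfies $\spec_A(x)=\spec_B(\phi(x))$ for all $x\in X$. It is \emph{completely relatively spectral} if $\M_n(A)\to\M_n(B)$ is relatively spectral for every $n\geq 1$.

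Nica's proof rests on a homotopy lemma \cite[Lem.5.1]{Nic08}, which compares the homotopy groups of open subsets of $\M_n(A)$ and $\M_n(B)$. The lemma is obtained by lifting polygonal approximations of paths, and then passing to spaces of based maps on spheres. The group $K_0$ is reached either by Bott periodicity or by holomorphic calculus. Nica credits the surjectivity in Theorem~\ref{nica} to Lafforgue, who uses related criteria involving spectral radii in \cite[\S1.7]{Laf02}.

That argument needs the hypothesis at every matrix level, and Nica asks whether the first level implies the others \cite[Question 2]{Nic08}. Xue \cite{Xue10} proved that the first level suffices for injectivity in K-theory. He raised the question of bijectivity, and settled it when $C(S^1,B)$ has connected stable rank at most $2$.

The proof given here never looks at the spectrum of a matrix, and so it yields more than Theorem~\ref{nica}. We write $r_A(a)=\lim\|a^k\|^{1/k}$ for the spectral radius.

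\begin{thm}\label{main}
Let $\phi:A\to B$ be a dense morphism of Banach algebras, unital or not. Assume that $A$ has a dense linear subspace $X$ such that
\begin{equation}\label{star}\tag{$*$}
r_A(x)\leq\|\phi(x)\|\qquad\text{for all } x\in X.
\end{equation}
Then $\phi$ induces isomorphisms on $K_0$ and $K_1$.
\end{thm}

\noindent A relatively spectral morphism satisfies \eqref{star}, because $r_A(x)=r_B(\phi(x))\leq\|\phi(x)\|$ on $X$. So Theorem~\ref{nica} holds without the word ``completely'', which answers Xue's question. We do not decide whether relative spectrality passes to matrices.

The idea is to work in the mapping cone of $\phi$, where the only thing to prove is that an invertible matrix can be joined to the identity. The $B$-coordinate of such a matrix is a path starting at $1$, so it can be brought close to $1$. Then \eqref{star} makes the top left entry a pivot, and the size of the matrix drops by one. This single verification replaces the homotopy lemma. There are no homotopies to lift, no idempotents to construct, and no separate arguments for injectivity and surjectivity. From K-theory we take two textbook facts: Bott periodicity, which Nica's shorter proof also uses, and the exact sequence of a mapping cone, which his proofs do not use.

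The individual tools are not new. Mapping cones are the usual test for an isomorphism in K-theory. Lifting products of exponentials and eliminating matrix entries are classical devices, and Xue combines them in his proof of injectivity; his note is the closest predecessor of this one. What is new, to our knowledge, is to apply them to the mapping cone instead of $A$. This makes Xue's norm estimates unnecessary, and it gives surjectivity as well.

Section~\ref{cones} fixes notation, and Section~\ref{proof} contains the whole proof. The rest is supplementary. In Section~\ref{variants} we give a brief derivation of Nica's versions for Fr\'echet algebras, spectral K-functors and connected stable ranks. Section~\ref{app} records an application.

\section{Mapping cones}\label{cones}
Let $J$ be a Banach algebra, with unitization $J^+$. We write $\GL_n(J)$ for the group of invertible matrices in $\M_n(J^+)$ that lie in $1+\M_n(J)$, so that $K_1(J)=\varinjlim\pi_0(\GL_n(J))$. The components of $\GL_n(J)$ are open and path-connected. The identity component consists of the finite products of exponentials $e^m$ with $m\in\M_n(J)$, since these products form a connected subgroup which is open by the logarithm series.

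The \emph{cone} and the \emph{suspension} of $J$ are
\[CJ=\{f\in C([0,1],J):\ f(0)=0\},\qquad SJ=\{f\in CJ:\ f(1)=0\},\]
with the supremum norm. The \emph{mapping cone} of a morphism $\phi:A\to B$ is
\[C_\phi=\{(a,f)\in A\times CB:\ \phi(a)=f(1)\},\]
with the norm $\max\{\|a\|,\|f\|\}$. Let $S\phi:SA\to SB$ be the morphism induced by $\phi$. Exchanging the two variables identifies $C_{S\phi}$ with $SC_\phi$.

The following facts hold for all Banach algebras and all morphisms.
\begin{itemize}
\item[(B)] \emph{Bott periodicity} \cite[Thm.9.2.1]{Bla98}: $K_0(J)\simeq K_1(SJ)$.
\item[(E)] \emph{The mapping cone sequence} (a form of the six-term sequence \cite[Thm.9.3.1]{Bla98}; see \cite[\S2]{BH20}): for $i=0,1$ there is an exact sequence
\[K_i(C_\phi)\longrightarrow K_i(A)\overset{\phi_*}{\longrightarrow}K_i(B)\longrightarrow K_{1-i}(C_\phi).\]
\end{itemize}

\section{The Relative Density Theorem}\label{proof}

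\begin{prop}\label{connected}
Under the hypotheses of Theorem~\ref{main}, the group $\GL_n(C_\phi)$ is connected for every $n\geq 1$.
\end{prop}

\begin{proof}
For $x\in X$ and $f\in CB$, put $f_x(t)=f(t)+t(\phi(x)-f(1))$; then $(x,f_x)\in C_\phi$. Letting $\phi(x)$ tend to $f(1)$ shows that the projection $p:C_\phi\to CB$ is dense. For $(a,f)\in C_\phi$, letting $x$ tend to $a$ shows that the pairs with first coordinate in $X$ are dense in $C_\phi$.

Let $w\in\GL_n(C_\phi)$. The group $\GL_n(CB)$ is contracted by $g_s(t)=g(st)$, so $p(w)=e^{b_1}\cdots e^{b_k}$ for some $b_i\in\M_n(CB)$. Choose $c_i\in\M_n(C_\phi)$ with $p(c_i)$ close to $b_i$, and replace $w$ by $e^{-c_k}\cdots e^{-c_1}w$. This keeps $w$ in its component and brings $p(w)$ as close to $1$ as we wish. After a further small perturbation, the top left entry of $w$ is
\[u=1+(x,f),\qquad\text{with } x\in X \text{ and } \|f\|<1.\]
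By \eqref{star} we have $r_A(x)\leq\|f(1)\|<1$, so $(x,f)$ has spectral radius less than $1$. Hence the segment from $1$ to $u$ lies in $\GL_1(C_\phi)$. This settles the case $n=1$. For $n>1$, write
\[
w=\begin{pmatrix}u&b\\ c&d\end{pmatrix}
=\begin{pmatrix}1&0\\ cu^{-1}&1\end{pmatrix}
\begin{pmatrix}u&0\\ 0&d-cu^{-1}b\end{pmatrix}
\begin{pmatrix}1&u^{-1}b\\ 0&1\end{pmatrix}.
\]
The outer factors are joined to $1$ by segments, and so is $u$. The block $d-cu^{-1}b$ lies in $\GL_{n-1}(C_\phi)$, which is connected by induction. Thus $w$ is in the identity component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{connected}, $K_1(C_\phi)=0$.

The morphism $S\phi$ satisfies the same hypotheses as $\phi$, with respect to the subspace of $X$-valued functions in $SA$. Indeed, piecewise-linear approximation shows that this subspace is dense in $SA$ and has dense image in $SB$. Invertibility in $(SA)^+$ is a pointwise condition, so every $X$-valued $h\in SA$ satisfies
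\[r_{SA}(h)=\sup_t r_A(h(t))\leq\|\phi\circ h\|.\]
Therefore $K_0(C_\phi)\simeq K_1(SC_\phi)\simeq K_1(C_{S\phi})=0$, by (B) and Proposition~\ref{connected}. Now (E) shows that $\phi_*$ is bijective in both degrees.
\end{proof}

\begin{rem}
We needed no control over the block $d-cu^{-1}b$. It need not be close to $1$, and its entries need not come from $X$, because the induction hypothesis covers all of $\GL_{n-1}(C_\phi)$. This is why a hypothesis on single elements is enough.
\end{rem}

\section{Fr\'echet algebras and stable ranks}\label{variants}
Nica also proves versions of Theorem~\ref{nica} for good Fr\'echet algebras, and a companion result on stable ranks \cite[\S7.5, \S6.4]{Nic08}. For completeness we recover these too; nothing above depends on this section. The lemma below is the degree zero case of \cite[Lem.5.1]{Nic08}, and the deductions from it follow Nica's. The simplification here is only in the proof of the lemma, where we write down the inverse map instead of lifting paths.

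\begin{lem}\label{convex}
Let $\phi:E\to F$ be a continuous linear map with dense image between locally convex spaces. Let $U\subseteq E$ and $V\subseteq F$ be open sets with $\phi(U)\subseteq V$. If $X\cap\phi^{-1}(V)\subseteq U$ for some dense subspace $X\subseteq E$, then $\phi_*:\pi_0(U)\to\pi_0(V)$ is bijective.
\end{lem}

\begin{proof}
If $D\subseteq V$ is nonempty, open and convex, then $X\cap\phi^{-1}(D)$ is a nonempty convex subset of $U$. Let $c(D)$ be the component of $U$ containing it. When $D$ meets $D'$, we have $c(D)=c(D\cap D')=c(D')$. So $c$ defines a locally constant function on $V$, hence a map $c:\pi_0(V)\to\pi_0(U)$. For $x\in X\cap U$ we have $\phi_*[x]=[\phi(x)]$ and $c[\phi(x)]=[x]$. Components are open, so by density every component of $U$ is such an $[x]$, and every component of $V$ is such a $[\phi(x)]$. Thus $c$ is inverse to $\phi_*$.
\end{proof}

A \emph{good Fr\'echet algebra} is a unital algebra $A$ which is a Fr\'echet space under countably many submultiplicative seminorms, and whose invertible group is open. We use standard facts about these algebras \cite[Cor.1.2]{Swa77}, \cite[Appendix]{Bos90}: $\M_n(A)$ is again good, holomorphic calculus is available, and $A_\Omega=\{a:\spec(a)\subseteq\Omega\}$ is open for every open $\Omega\subseteq\C$.

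When $0\in\Omega$, Nica's group $K_\Omega(A)$ is the Grothendieck group of $\varinjlim\pi_0(\M_n(A)_\Omega)$ under block sum. The choice $\Omega=\C\setminus\{-1\}$ gives $K_1$, since then $1+\M_n(A)_\Omega$ is the invertible group. The choice $\Omega=\{\re\, z\neq\frac12\}$ gives $K_0$: if $\chi$ is the indicator function of $\{\re\, z>\frac12\}$, then $(1-t)a+t\chi(a)$ is a natural deformation retraction of $\M_n(A)_\Omega$ onto the idempotents.

Finally, let $\Lg_m(A)$ be the open set of $(a_i)\in A^m$ with $\sum Aa_i=A$. The rank $\csr_k(A)$ is the least $n$ such that $\Lg_m(A)$ is $k$-connected for all $m\geq n$. For $k=0$ this is the connected stable rank.

\begin{cor}[Nica]
Let $\phi:A\to B$ be a dense unital morphism of good Fr\'echet algebras.

a) If $\phi$ is completely relatively spectral, then it induces an isomorphism on every $K_\Omega$, and in particular on $K_0$ and $K_1$.

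b) If $\phi$ is relatively spectral, then $\csr_k(A)=\csr_k(B)$ for all $k\geq0$.
\end{cor}

\begin{proof}
a) Apply Lemma~\ref{convex} to $U=\M_n(A)_\Omega$ and $V=\M_n(B)_\Omega$, and take the limit over $n$.

b) Let $X$ be a dense subalgebra on which $\phi$ preserves spectra. Suppose that $(x_j)\in X^m$ and $\sum b_j\phi(x_j)=1$. Choose $y_j\in X$ with $\phi(y_j)$ close to $b_j$. Then $\sum y_jx_j\in X$ has invertible image, so it is invertible. Hence $X^m\cap\phi^{-1}(\Lg_m(B))\subseteq\Lg_m(A)$.

By partitions of unity, the $X^m$-valued maps are dense in $C(S^i,A^m)$ and have dense image in $C(S^i,B^m)$. So Lemma~\ref{convex} applies to the open sets $C(S^i,\Lg_m(A))$ and $C(S^i,\Lg_m(B))$. It remains to note that a nonempty space $Y$ is $k$-connected exactly when $C(S^i,Y)$ is path-connected for $0\leq i\leq k$.
\end{proof}

\section{An application}\label{app}
In \cite[\S8.1]{Nic08}, two completions of an algebra $X$ are shown to have the same K-theory if they give the same spectra to all matrices over $X$. With Theorem~\ref{main}, the same construction needs only the elements of $X$.

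\begin{cor}
Let $A$ and $B$ be Banach algebra completions of an algebra $X$. If $r_A(x)=r_B(x)$ for all $x\in X$, then $K_*(A)\simeq K_*(B)$.
\end{cor}

\begin{proof}
Let $D$ be the completion of $X$ in the norm $\max\{\|x\|_A,\|x\|_B\}$. On $X$ we have $r_D=\max\{r_A,r_B\}=r_A=r_B$. So the dense morphisms $D\to A$ and $D\to B$ both satisfy \eqref{star}.
\end{proof}

\end{document}
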